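\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,text={16.8cm,22.4cm}]{geometry}
\usepackage{amsmath,amssymb,bm,booktabs}
\allowdisplaybreaks
\def\eps{\epsilon}
\def\bT{\bm{T}}
\def\bt{\mathbf{t}}
\def\M{\mathcal{M}}
\def\qb{\bar q}
\def\zb{\bar\zeta}

\begin{document}

\begin{center}
{\Large\bf Transverse-momentum spectra of electroweak bosons\\[1mm]
near threshold at next-to-leading power}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We resum the leading logarithms $\alpha_s^n\ln^{2n-1}m_X^2$ in the first power
correction to the threshold cross section for $W$, $Z$ and Higgs production at
large transverse momentum, where $m_X$ is the mass of the recoiling partons.
The result is given in closed form for every partonic channel. It is not the
product of the one-loop correction and the leading-power Sudakov factor, even
for gluon emission. Starting at NNLO, it depends on the color representation of
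a collinear parton pair in the recoiling jet. We obtain the required multi-loop
amplitudes from the soft theorems, infrared finiteness and a two-particle cut.
Within the method of regions, the derivation holds to all orders for channels
without a Born term and through N$^4$LO for the others. In the latter it extends
to all orders if the soft anomalous dimension retains a property that it has
through three loops.
\end{abstract}

\section{Introduction}

A threshold expansion is only as accurate as the terms it omits are small. For
an electroweak boson at large transverse momentum, the expansion parameter is
the invariant mass $m_X$ of the recoiling partons. The leading-power (LP) term
factorizes into hard, jet and soft functions \cite{BS},
\begin{equation}\label{eq:LP}
\hat s\,\frac{d\hat\sigma}{d\hat u\,d\hat t}
=\hat\sigma^{(0)}_{ab}\,\hat H_{ab}\,\big(J_c\otimes S_{ab}\big)(m_X^2)\,.
\end{equation}
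Becher, Bell, Lorentzen and Marti \cite{BBLM} completed this term at
next-to-next-to-leading order (NNLO) and resummed it at N$^3$LL accuracy. For
$Z$ production at 8~TeV they found that it gives about 70\% of the NLO
correction. The rest is suppressed by powers of $m_X^2$ and includes channels,
such as quark-quark scattering, that are absent from (\ref{eq:LP}). Since then,
the full NNLO cross sections have been computed numerically \cite{NNLO}. The
three-loop jet and soft functions \cite{3loopJS} and the three-loop amplitudes
\cite{3loopH} are also known. These results do not give the analytic structure
of the power corrections.

At next-to-leading power (NLP), leading logarithms have been resummed for
processes with two collinear directions. In the diagonal channels of thrust and
Drell-Yan production, the one-loop correction is multiplied by the LP Sudakov
factor \cite{thrust,DY}. Soft-quark emission leads to new functions of
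$C_A-C_F$ \cite{Vogt,LAV,SQS,Beneke,BVW,gthrust}. A transverse-momentum spectrum
has three directions. Here the NLP logarithms have been studied at NLO for
photons \cite{photonNLO}, for massive bosons \cite{PS} and for one-jettiness
\cite{BIP}, and a subset of them has been included in the resummed photon
spectrum \cite{photonRes}. To our knowledge, the complete leading logarithm is
not known at any order beyond NLO.

In this paper we derive the tower of leading NLP logarithms for $W$, $Z$ and
Higgs production. The result is given in (\ref{eq:main})--(\ref{eq:S}). Its new
feature comes from the third direction. Two collinear partons recoiling against
a single colored parton must be in the conjugate representation. If they recoil
against two, they can be in several representations, and each has its own
Sudakov factor. Only the representation of the parent parton contributes at
leading power, but the others enter the leading logarithm at NLP.

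We use the observation of \cite{MRSTZ,BMSV} that pole cancellation fixes the
leading NLP logarithm in terms of the hard corrections to a single collinear
emission. It was applied to all orders in deep-inelastic scattering in
\cite{Beneke}, the work closest to ours. There the hard corrections were taken
from an exponentiation conjectured in \cite{SQS} and derived by refactorization.
Our main step is to determine these corrections for three directions, for both
soft quarks and next-to-soft gluons. The argument does not need an NLP
factorization theorem.

Section~\ref{sec:regions} states the assumptions. We derive the hard amplitudes
in Section~\ref{sec:hard} and their tree-level coefficients in
Section~\ref{sec:coeff}. The cross section is resummed in Section~\ref{sec:res}
and expanded and checked in Section~\ref{sec:checks}. The appendices contain the
collinear counterterms and the color algebra.

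\section{Momentum regions and infrared structure\label{sec:regions}}

We consider $a(p_1)+b(p_2)\to V(q)+X$. The boson has mass $M\neq0$ and is a $W$,
a $Z$, a virtual photon, or a Higgs boson in the heavy-top limit. We define
\begin{equation}
t=(p_1-q)^2\,,\qquad u=(p_2-q)^2\,,\qquad s=M^2-t-u=\hat s-m_X^2\,,
\end{equation}
and $Q_1=2p_1\cdot p_X=m_X^2-u$, $Q_2=2p_2\cdot p_X=m_X^2-t$. The invariants
$s,t,u,M^2$ are of the order of a hard scale $Q^2$, and we set $\mu=Q$. We expand
\begin{equation}
W\equiv16\pi\hat s^2\,\frac{d\hat\sigma}{dt\,du}=W_{\rm LP}+W_{\rm NLP}+\dots
\end{equation}
in $x=m_X^2/Q^2$ at fixed $t$ and $u$. The Born term is
$B(t,u)\,\delta(m_X^2)$, where $B$ is the spin- and color-averaged squared
amplitude. $W_{\rm LP}$ contains the distributions in $m_X^2$, and $W_{\rm NLP}$
is of order $x^0$ up to logarithms.

We work in $d=4-2\eps$ dimensions and write
\begin{equation}
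a_s=\frac{\alpha_s}{4\pi}\,,\qquad A=\frac{a_s}{\eps^2}\,.
\end{equation}
Orders in $a_s$ are counted relative to the Born process. We assign
\emph{weight} one to $1/\eps$ and to each large logarithm, so that $x^{-\eps}$
has weight zero. The sign $\simeq$ means that the terms of maximal weight agree
at each order in $a_s$.

We make two assumptions that are standard in this approach \cite{MRSTZ,Beneke}.
\begin{itemize}
\item[(R)] The expansions are given by the method of regions \cite{regions} with
hard, collinear and soft modes. In particular, the unsubtracted $W_{\rm NLP}$ at
order $a_s^n$ is a sum of terms $x^{-j\eps}$ with $1\le j\le2n$. A hard,
collinear or soft integration adds $0$, $1$ or $2$ to $j$. The modes of the
amplitude are listed in Section~\ref{sec:kin}.
\item[(W)] In the coefficient of each such term, every loop or emission produces
at most a double pole.
\end{itemize}

The infrared poles of an amplitude are removed by a process-independent factor
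$\bm Z^{-1}$ \cite{IR}. The dipole part of its anomalous dimension gives
\begin{equation}\label{eq:Z}
\bm Z\simeq\exp\Big\{A\sum_{i<j}2\,\bT_i\cdot\bT_j
\Big(1+\eps\ln\frac{\mu^2}{-s_{ij}}\Big)\Big\}\,.
\end{equation}
Running-coupling effects and higher-loop dipole terms have lower weight. From
three loops on, there are also correlations that depend on conformal cross
ratios. For the four-parton amplitudes below, these ratios contain one small
parameter, the angle $\theta$ between the two outgoing partons.
Equation~(\ref{eq:Z}) remains valid under the following condition.
\begin{itemize}
\item[(Z)] For $l\ge2$, the $l$-loop anomalous dimension has no term of order
$\theta^0$, $\theta$ or $\theta^2$ with the maximal number $2l-1$ of logarithms
of $\theta$.
\end{itemize}

At order $\theta^0$, (Z) follows from (R) and (W). Take a local four-parton
vertex with any color structure and make two partons collinear at fixed
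energies. At leading power soft loops do not resolve the pair and are scaleless,
so the $l$-loop amplitude is a polynomial of degree at most $l$ in $x^{-\eps}$.
Let $l\ge2$ be the first order at which either the amplitude or $\bm Z$ differs
at maximal weight from its exponentiated one-loop value. The difference in the
amplitude then has at most a simple pole. Its polynomial must vanish to order
$2l-1>l$ at $x^{-\eps}=1$, so it is zero, and so is the change in $\bm Z$. This
is all we need for channels without a tree-level Born term.

Suppose now that the $l$-loop correlation is a combination of polylogarithms of
transcendental weight at most $2l-1$ with constant coefficients. The coefficient
of $\ln^{2l-1}\theta$ is then a constant. It vanishes by the argument just
given, and (Z) holds in full. The three-loop result \cite{ADG} has this form. The
same form is expected at higher orders \cite{boot}, but we do not prove this.
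Since $l$-loop amplitudes enter at order $a_s^{l+1}$, condition (Z) is an
additional assumption only from N$^5$LO on, and only in channels with a Born term.

\section{Hard amplitudes for a collinear pair\label{sec:hard}}

The term $j=1$ of the cross section has exactly one collinear integration. It
comes from a final state of two collinear partons, with all loops hard. Its
highest pole arises where one of the two carries a small momentum fraction $z$.
We therefore study the amplitude $\M$ for $a+b\to V+c(p_3)+k$ in the limit
$x\ll z\ll1$. The letter $k$ denotes both the soft parton and its momentum.

\subsection{Kinematics and scales\label{sec:kin}}

Write $p_X=p+\bar p$ with light-like vectors, where $\bar p=\mathcal O(x)$ has a
fixed direction. As in \cite{CHW}, we parametrize the pair by a rotation of
spinors,
\begin{equation}\label{eq:spinors}
\lambda_k=\frac{\zeta\lambda_p+\lambda_{\bar p}}{\sqrt{1+|\zeta|^2}}\,,\qquad
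\lambda_3=\frac{\lambda_p-\zb\lambda_{\bar p}}{\sqrt{1+|\zeta|^2}}\,,\qquad
z=\frac{|\zeta|^2}{1+|\zeta|^2}\,.
\end{equation}
The opening angle obeys $\theta^2\sim x/z$. The amplitude is expanded in
monomials
\begin{equation}\label{eq:mono}
x^{(r-1)/2}\,\zeta^m\,\zb^{\,n}\,,\qquad r\ge0\,.
\end{equation}
Under a rescaling of $k$, a monomial has degree $\sigma=(r-1+m+n)/2$. One has
$\sigma\ge-1$ for a gluon and $\sigma\ge-\frac12$ for a quark. We need the term
$x^0/z$ of $|\M|^2$, which has degree $-1$. It is therefore enough to keep
$r\le2$, with $\sigma\le0$ for a gluon and $\sigma=-\frac12$ for a quark. All
statements below refer to these monomials. We call a monomial \emph{regular} if
$m,n\ge0$ and \emph{singular} otherwise.

With $v=z^{-\eps}$ and $w=x^{-\eps}$, each loop supplies one of the following
factors.
\begin{center}
\begin{tabular}{lc}\toprule
mode & factor\\ \midrule
hard & $1$\\
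collinear, with virtuality $zQ^2$ & $v$\\
collinear, with virtuality $m_X^2$ & $w$\\
soft, at wide angle, with energy $zQ$ & $v^2$\\
soft, at angle $\theta$ to the jet, with energy $zQ$ & $vw$\\
soft, at wide angle, with energy $xQ$ & $w^2$\\ \bottomrule
\end{tabular}
\end{center}
At $l$ loops, the maximal-weight coefficient of a monomial is thus $A^l$ times a
polynomial in $v$ and $w$ of total degree at most $2l$. The hard region of the
collinear expansion is $\M_H=\M|_{w=0}$. It still depends on $v$.

Let $C_1,C_2,C_3,C_k$ be the Casimirs of the four partons. Let $\bm P_R$ project
the outgoing pair on the representation $R$, with Casimir $C_R$. We define
\begin{equation}
C_\Sigma=C_1+C_2+C_3\,,\qquad \delta_R=C_R-C_3\,,\qquad \Delta_i=C_i-C_{i'}\,,
\end{equation}
where $i'$ is the parton into which the incoming parton $i$ turns by emitting
$k$. For a soft gluon $\Delta_i=0$. For a soft quark $\Delta_i=\pm(C_A-C_F)$, and
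we write $\M_i^{(0)}$ for the tree amplitude for emission from leg $i$. Known
theorems give three pieces of information.

(i) If all loops are hard, $v=w=0$, the amplitude is the tree-level soft operator
acting on the all-order Born amplitude. For a gluon, this is the
Low-Burnett-Kroll theorem for the hard region \cite{LBK,CES}. For a quark, it is
emission from an external line. The Born amplitude is $\simeq$ its tree value
times $e^{-A(C_\Sigma-\Delta_i)}$, and momentum derivatives of its loop
corrections lower the weight.

(ii) For a soft parton of positive helicity, the tree-level soft operators have
only the denominators $\langle ki\rangle$. By (\ref{eq:spinors}),
$\langle k3\rangle$ is independent of $\zeta$, while
$\langle ki\rangle\propto\zeta\langle pi\rangle+\langle\bar pi\rangle$ for
$i=1,2$. Hence $n\ge0$. For negative helicity $m\ge0$. No tree-level monomial has
both exponents negative. Moreover, a soft quark emitted from leg 3 gives a
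regular monomial.

(iii) The regular monomials either have $r=0$, or they have $r=1$ and $m=n=0$
with $k$ a gluon. For $r=0$, collinear factorization \cite{Kosower} says that
$\M_H$ is the tree splitting amplitude times the all-order Born amplitude. The
second type does not occur in $\M_H$. Indeed, in light-cone gauge the $r=1$ part
of $\M_H$ is independent of the relative transverse momentum of the pair. It
depends on the phase of $\zeta$ only through the helicity $h_k$, which forces
$n-m=2h_k\ne0$.

It remains to find the singular monomials. We will show that for them
\begin{equation}\label{eq:amp}
\M\simeq\sum_{i,R}\bm P_R\,\M_i^{(0)}\,
\exp\Big\{A\big[-C_\Sigma+\Delta_i(1-v)^2-\delta_R\,v^2+(\delta_R-C_k)\,vw\big]\Big\}\,.
\end{equation}
For a quark the sum runs over $i=1,2$. For a gluon there is a single term, which
contains the full tree amplitude. The derivation is an induction on the loop
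order, carried out for all flavors and helicities at once.

\subsection{Terms with one collinear loop\label{sec:cut}}

Assume that (\ref{eq:amp}) holds through $l-1$ loops. The $l$-loop terms linear
in $w$ contain one loop collinear to the jet and are proportional to
$(-m_X^2-i0)^{-\eps}$. As for one-loop splitting amplitudes \cite{KU}, they are
fixed by their cut,
\begin{equation}\label{eq:cut}
\sin(\pi\eps)\,\M^{(l)}\big|_{w^1}\;\propto\;
\sum\int d\Phi_2(\zeta')\;\M_H^{(l-1)}(\zeta')\,\M^{(0)}_{2\to2}(\zeta',\zeta)\,.
\end{equation}
The sum is over intermediate two-parton states. Since $\M_H^{(l-1)}$ has weight
at most $2l-2$, weight $2l$ requires both its maximal-weight part and a pole of
the angular integral. The residue of that pole can be evaluated in four
dimensions.

For $\zeta'=\mathcal O(1)$, the rescattering amplitude is a Taylor series in
$\zeta$ and $\zb$. This region gives only regular monomials. A singular monomial
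must come from $\zeta'\sim\zeta$, or from the same region with the two
intermediate partons relabeled. There the integral is a sum of terms
\begin{equation}\label{eq:term}
\int d^{2-2\eps}\zeta'\;\zeta'^{\,m'}\zb'^{\,n'}\,|\zeta'|^{-2j\eps}\;
\frac{\zeta^{\alpha}\,\zb^{\beta}\,\zeta'^{\,\alpha'}\zb'^{\,\beta'}}
{(\zeta-\zeta')^{e}\,(\zb-\zb')^{\bar e}}
\;\propto\;\zeta^m\zb^{\,n}\,v^{j+1}\,.
\end{equation}
The fraction comes from $\M^{(0)}_{2\to2}$ and the measure, and it has
$\alpha,\beta,\alpha',\beta'\ge0$ and $e,\bar e\in\{0,1\}$. A pole can arise in
three places.
\begin{enumerate}
\item At large $\zeta'$, the expansion of the integrand contains only
non-negative powers of $\zeta$ and $\zb$. A logarithmic divergence there
multiplies a regular monomial.
\item At $\zeta'\to0$, a logarithmic divergence requires a term $1/(\zeta'\zb')$
and hence $m',n'\le-1$. Such monomials have $\sigma\le-\frac12$, so the induction
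hypothesis covers them. By (ii), they are absent at maximal weight.
\item At $\zeta'=\zeta$, there is a pole only for $e=\bar e=1$. This is the
Coulomb singularity of gluon exchange. It conserves flavor and helicity and
multiplies $\M_H(\zeta)$. Its residue is independent of $\M_H$ and can be read
off from the phase in (\ref{eq:Z}).
\end{enumerate}
Only the last pole contributes. Using $2\,\bT_3\cdot\bT_k=\delta_R-C_k$, we find
for singular monomials, through $l$ loops,
\begin{equation}\label{eq:w1}
\bm P_R\,\M\big|_{w^1}\simeq A\,(\delta_R-C_k)\,vw\;\bm P_R\,\M_H\,.
\end{equation}

\subsection{Exponentiation}

Color conservation gives $2\,\bT_k\cdot(\bT_1+\bT_2)=-\delta_R-C_k$. With
$s_{1k}\sim s_{2k}\sim zQ^2$ and $s_{3k}=m_X^2$, equation (\ref{eq:Z}) becomes
diagonal in $R$,
\begin{equation}\label{eq:ZR}
\bm Z\simeq\exp\Big\{A\big[-C_\Sigma-C_k-(\delta_R+C_k)\ln v+(\delta_R-C_k)\ln w\big]\Big\}\,.
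\end{equation}
Power corrections to the $s_{ij}$ lower the weight, so $\bm Z$ does not mix
different monomials. The square brackets in (\ref{eq:amp}) and (\ref{eq:ZR}) have
the same value and the same first derivatives at $v=w=1$. Their difference is
$\mathcal O(\eps^2)$, and $\bm Z^{-1}$ makes (\ref{eq:amp}) finite.

Let $A^lD(v,w)$ be the difference between the true $l$-loop coefficient of a
singular monomial and the one given by (\ref{eq:amp}). The lower orders agree, so
$A^lD$ is finite as $\eps\to0$. Thus $D$ vanishes to order $2l$ at $v=w=1$. Its
degree is at most $2l$, and therefore
\begin{equation}
D(v,w)=\sum_{j=0}^{2l}d_j\,(1-w)^j\,(1-v)^{2l-j}\,.
\end{equation}
The expression (\ref{eq:amp}) satisfies (\ref{eq:w1}), so $D$ has no term linear
in $w$,
\begin{equation}
0=\partial_wD(v,0)=-\sum_{j=1}^{2l}j\,d_j\,(1-v)^{2l-j}\,.
\end{equation}
This gives $d_j=0$ for $j\ge1$. By (i), $d_0=D(0,0)=0$ as well. Hence $D=0$, and
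the induction is complete.

We now set $w=0$ and square. For a gluon, (iii) shows that (\ref{eq:amp}) at
$w=0$ also holds for the regular monomials. For a quark, the one regular monomial
has $r=m=n=0$. After the azimuthal average, it could contribute to $x^0/z$ only
together with $r=2$, $m=n=-1$, which is absent at maximal weight. In both cases,
\begin{equation}\label{eq:MH2}
\big\langle|\M_H|^2\big\rangle\Big|_{x^0/z}\simeq\frac{g_s^2}{z}
\sum_{i,j,R}\kappa_R^{ij}\,
\exp\Big\{A\big[-2C_\Sigma+(\Delta_i+\Delta_j)(1-v)^2-2\delta_Rv^2\big]\Big\}\,.
\end{equation}
The coefficients $\kappa_R^{ij}$ are tree-level quantities. For a gluon there is
one for each $R$, which we call $\kappa_R^g$.

\section{Endpoint coefficients from tree amplitudes\label{sec:coeff}}

\subsection{Soft gluons}

Through next-to-soft order, the squared tree amplitude is a sum of dipoles (see
\cite{photonNLO} and eq.~(3.10) of \cite{CES}),
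\begin{equation}\label{eq:BK}
|\M^{(0)}|^2=g_s^2\sum_{i<j}c_{ij}\,\frac{p_i\cdot p_j}{p_i\cdot k\;p_j\cdot k}\,
B(t+\delta t_{ij},u+\delta u_{ij})\,,
\end{equation}
where $c_{ij}=-2\,\bT_i\cdot\bT_j$, so that $c_{12}=C_1+C_2-C_3$. With all
momenta outgoing, the dipole $(ij)$ shifts $p_i$ by
\begin{equation}
\frac12\Big(k+\frac{p_j\cdot k}{p_i\cdot p_j}\,p_i-\frac{p_i\cdot k}{p_i\cdot p_j}\,p_j\Big)
\end{equation}
and $p_j$ by the same expression with $i\leftrightarrow j$. We define
\begin{equation}\label{eq:D}
D_1=\frac{M^2-t}{-u}\,\partial_t\,,\qquad
D_2=\frac{M^2-u}{-t}\,\partial_u\,,\qquad
D_{12}=-\frac{s}{tu}\,(t\partial_t+u\partial_u)\,.
\end{equation}
The derivatives act at fixed $M^2$, and $D_{12}=D_1+D_2+\partial_t+\partial_u$.

Let $z_i=p_i\cdot k/p_i\cdot p_X$. The coefficient of $1/z$ is the residue of the
phase-space integral, so we may use either $z_i$ as the variable $z$. For the
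dipole $(13)$, the eikonal factor is $2(1-z_1)/(z_1m_X^2)$, and
\begin{equation}
\delta u_{13}=0\,,\qquad
\delta t_{13}=-m_X^2+\frac{Q_2}{2}\,(z_2-z_1)+\frac{\hat s\,m_X^2}{2Q_1}\,.
\end{equation}
In the rest frame of the pair, the beams enclose an angle $\psi$ with
$\sin^2(\psi/2)=\chi\equiv\hat s\,m_X^2/(Q_1Q_2)$. The azimuthal average at fixed
$z_1$ is $\langle z_2\rangle=z_1+\chi(1-2z_1)$. For small $z_1$ this gives
$\langle\delta t_{13}\rangle=m_X^2(M^2-t)/(-u)$, and the coefficient of $x^0/z$
is $2D_1B$. The dipole $(23)$ gives $2D_2B$ in the same way.

For the dipole $(12)$ we can set $x=0$. The eikonal factor is $2s/(tuz^2)$, and
$\delta t_{12}=-zt$, $\delta u_{12}=-zu$. The coefficient is $2D_{12}B$.
Altogether,
\begin{equation}\label{eq:kg}
\sum_R\kappa_R^g=2\,\big(c_{13}D_1+c_{23}D_2+c_{12}D_{12}\big)B\,.
\end{equation}

To separate the representations, write the amplitude as
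$-g_s\sum_i\bT_i^e\,S_i\,|\M_B\rangle$, where the soft operators $S_i$ carry no
color. The state $\bT_3^e|\M_B\rangle=-(\bT_1+\bT_2)^e|\M_B\rangle$ has
$\delta_R=0$. For $\delta_R\ne0$, only $\bm P_R\bT_1^e(S_1-S_2)|\M_B\rangle$
remains. The square of $(S_1-S_2)\M_B$ is twice the $(12)$ dipole, so
\begin{equation}\label{eq:kgR}
\kappa_R^g=4\rho_R\,D_{12}B\quad(\delta_R\ne0)\,,\qquad
\rho_R=\frac{\langle\M_B|\bT_1^e\bm P_R\bT_1^e|\M_B\rangle}{\langle\M_B|\M_B\rangle}\,.
\end{equation}
The weights $\rho_R$ are listed in Table~\ref{tab:color} and derived in
Appendix~\ref{app:color}.

\begin{table}[t]
\centering
\begin{tabular}{lcl}\toprule
soft gluon: incoming partons & $c$ & weights\\ \midrule
$q\qb$ & $g$ & $\rho_1=\frac16$\\[1mm]
$qg$ & $q$ & $\rho_{\bar6}=\frac38\,,\ \rho_{15}=\frac{15}{16}$\\[1mm]
$gg$ & $g$ & $\rho_1=\frac38\,,\ \rho_{27}=\frac98$\\ \midrule
soft quark: $i\to i'$, other beam & $c$ & weights\\ \midrule
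$q\to g\,,\ q$ & $q$ & $\omega_{\bar3}=\frac23\,,\ \omega_6=\frac13$\\[1mm]
$q\to g\,,\ \qb$ & $\qb$ & $\omega_1=\frac89\,,\ \omega_8=\frac19$\\[1mm]
$q\to g\,,\ g$ & $g$ & $\omega_3=\frac9{16}\,,\ \omega_{\bar6}=\frac18\,,\ \omega_{15}=\frac5{16}$\\[1mm]
$g\to\qb\,,\ q$ & $g$ & $\omega_3=\frac1{64}\,,\ \omega_{\bar6}=\frac9{32}\,,\ \omega_{15}=\frac{45}{64}$\\[1mm]
$g\to q\,,\ g$ & $q$ & $\omega_1=\frac18\,,\ \omega_8=\frac78$\\ \bottomrule
\end{tabular}
\caption{Color weights for $N_c=3$. Charge-conjugate processes have the same
weights. The Casimirs are $C_R=0,\frac43,\frac{10}3,3,\frac{16}3,8$ for
$R=1,3,6,8,15,27$.\label{tab:color}}
\end{table}

\subsection{Soft quarks in vector-boson production}

The square of the emission from one beam is given by the splitting function at
its endpoint. One has $\kappa_R^{ii}=\omega_R\,\kappa_i$, with $\omega_R$ from
Table~\ref{tab:color} and
\begin{equation}\label{eq:ki}
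\kappa_1=\frac{p_{a'a}\,B_{a'b}}{-u}\,,\qquad
\kappa_2=\frac{p_{b'b}\,B_{ab'}}{-t}\,,\qquad
p_{gq}=2C_F\,,\quad p_{qg}=2T_F\,.
\end{equation}
Here $B_{a'b}$ is the Born term for $a'b\to Vc$. We set $\kappa_i=0$ if leg $i$
cannot produce the given pair $(c,k)$.

The two beams interfere if both can emit the same soft parton with the same
helicity. We write $\kappa_R^{12}=\kappa_R^{21}=\eta_R\,I$. For a vector boson
this requires identical incoming partons of equal helicity. The relevant Born
term is
\begin{equation}\label{eq:BV}
B_{qg}=K_V\,\frac{(s-M^2)^2+(t-M^2)^2}{-st}\,,
\end{equation}
where $K_V$ collects the couplings and averaging factors. Equal incoming
helicities give the first term in the numerator. In all-outgoing notation, with
parton 3 a quark of negative helicity, their amplitude is
$\langle3\ell\rangle^2/(\langle3g\rangle\langle g\qb\rangle\langle\ell\bar\ell\rangle)$.
The lepton spinors represent the polarization of the boson. We multiply by the
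soft factor $1/[k1]$ or $1/\langle1k\rangle$ and take $k\parallel p_3$. Omitting
factors that do not involve the beams, we get
\begin{equation}
qq:\ \ \M_1^{(0)}\propto\frac1{\langle12\rangle\,u}\,,\qquad\qquad
gg:\ \ \M_1^{(0)}\propto\frac1{\langle32\rangle\langle21\rangle\langle13\rangle}\,.
\end{equation}
The amplitude $\M_2^{(0)}$ follows by exchanging the beams, with a minus sign for
quarks. On color states that are symmetric under this exchange,
$\M_2^{(0)}/\M_1^{(0)}$ equals $u/t$ for $qq$ and $-1$ for $gg$. On antisymmetric
states the signs are reversed. Thus $I$ is the geometric mean of the
equal-helicity parts of $\kappa_1$ and $\kappa_2$, and $\eta_R=\pm\omega_R$. For
$gg$ the octet has a symmetric part of weight $\frac5{16}$ and an antisymmetric
part of weight $\frac9{16}$. The results are in Table~\ref{tab:int}.

\begin{table}[t]
\centering
\begin{tabular}{lcl}\toprule
process, soft parton last & $I$ & weights\\ \midrule
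$qq\to Vq\,q$ & $\frac83K_V\,(s-M^2)^2/(stu)$ & $\eta_{\bar3}=-\frac23\,,\ \eta_6=\frac13$\\[1mm]
$gg\to Vq\,\qb$ & $K_V\,(s-M^2)^2/(stu)$ & $\eta_1=-\frac18\,,\ \eta_8=\frac14$\\[1mm]
$qq\to Hq\,q$ & $\frac19K_H\,s^2/(tu)$ & $\eta_{\bar3}=\frac23\,,\ \eta_6=-\frac13$\\[1mm]
$gg\to Hq\,\qb$ & $\frac1{24}K_H\,s^2/(tu)$ & $\eta_1=\frac18\,,\ \eta_8=-\frac14$\\[1mm]
$qg\to Hg\,q$ & $\frac16K_H\,(u^3-t^3)/(stu)$ &
$\eta_3=\frac3{32}\,,\ \eta_{\bar6}=\frac3{16}\,,\ \eta_{15}=\frac{15}{32}$\\ \bottomrule
\end{tabular}
\caption{Interference of soft-quark emission from the two beams. The incoming
quarks in $qq$ have the same flavor. Charge-conjugate processes have the same
entries, and $gq$ follows from $t\leftrightarrow u$. In all other cases
$I=0$.\label{tab:int}}
\end{table}

\subsection{Soft quarks in Higgs production}

With $K_H=g_s^2\,\alpha_s^2/(3\pi v_{\rm ew})^2$, the tree amplitudes in
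\cite{BBLM} give
\begin{equation}
B_{gg}=\frac{3K_H}{32}\,\frac{M^8+s^4+t^4+u^4}{stu}\,,\quad
B_{qg}=\frac{K_H}{24}\,\frac{s^2+t^2}{-u}\,,\quad
B_{q\qb}=\frac{K_H}{9}\,\frac{t^2+u^2}{s}\,.
\end{equation}
For identical beams we proceed as before. Equal helicities give the $s^2$ term of
$B_{qg}$, and
\begin{equation}
qq:\ \ \M_1^{(0)}\propto\frac{[12]^2}{[32][31]}\,,\qquad\qquad
gg:\ \ \M_1^{(0)}\propto\frac{[12]^2}{u}\,.
\end{equation}
On symmetric color states, the ratio $\M_2^{(0)}/\M_1^{(0)}$ is now $-1$ for $qq$
and $u/t$ for $gg$.

There is also an interference in $qg\to Hg+q$, between the Born processes
$gg\to Hg$ and $q\qb\to Hg$. Up to parity, it occurs for the outgoing helicities
$1^+,2^-,k^-$. The soft factors are $1/[k1]$ and $1/[k2]$, and the color
structures are $[\bt^c,\bt^b]$ and $\bt^b\bt^c$. The ratio of the second Born
amplitude to the first is $[23]/[13]$ for $3^+$ and
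$-\langle13\rangle/\langle23\rangle$ for $3^-$, up to a common constant. The
relative sign is the one for which the two forms of this ratio agree in
four-parton QCD amplitudes.

To fix the constant, note that the color-ordered amplitudes for $3^+$ are
$[13]^3[k3]$ divided by the cyclic product of brackets. For $k\parallel p_3$, only
the order $\bt^c\bt^b$, in which $k$ and 3 are adjacent, survives. It follows that
\begin{equation}
\M^{(0)}(3^+)\propto[\bt^c,\bt^b]+\bt^b\bt^c\,,\qquad
\M^{(0)}(3^-)\propto[\bt^c,\bt^b]-\frac ut\,\bt^b\bt^c\,.
\end{equation}
The two color structures have opposite signs in every representation
(Appendix~\ref{app:color}). The interference is therefore destructive for $3^+$
and constructive for $3^-$. The geometric means of the corresponding parts of
$\kappa_1$ and $\kappa_2$ are $K_Hu^2/(-6st)$ and $K_Ht^2/(-6su)$. Their
difference is $I$, and $\eta_R$ is the geometric mean of the two weights
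$\omega_R$. This gives the last line of Table~\ref{tab:int}.

\section{Resummed cross section near threshold\label{sec:res}}

We take the Laplace transform $\widetilde W=\int dm_X^2\,e^{-\nu m_X^2}\,W$ and
set $L=\ln(\nu Q^2)$ and $y=e^{\eps L}$. A term $x^{-j\eps}$ becomes $y^j/\nu$ at
maximal weight. At leading power, the double poles of the three factors in
(\ref{eq:LP}) exponentiate. The unsubtracted cross section is $\simeq BE$, with
\begin{equation}\label{eq:E}
E=\exp\Big\{2A\big[(C_1+C_2)(y^2-1)-C_3(y-1)^2\big]\Big\}\,.
\end{equation}
The collinear counterterms are $\Gamma_i=e^{4C_ia_sL/\eps}$, and
\begin{equation}\label{eq:Lambda}
F\equiv\frac{E}{\Gamma_1\Gamma_2}\ \xrightarrow{\ \eps\to0\ }\ e^{\Lambda a_sL^2}\,,
\qquad\Lambda=4C_1+4C_2-2C_3\,.
\end{equation}

In Appendix~\ref{app:ct} we show that mass factorization at NLP takes the form
\begin{equation}\label{eq:mf}
\frac{\nu\widetilde W^{\rm bare}_{\rm NLP}}{\Gamma_1\Gamma_2}\simeq
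\nu\widetilde W_{\rm NLP}-\frac{4a_s}{\eps}\,F\,(C_1D_1+C_2D_2)B
+\sum_{(c,k)}\sum_{i=1,2}\frac{\kappa_i}{4\Delta_i}\,[\Phi_i]_{\rm pole}\,F_{i'}\,.
\end{equation}
The sum runs over the flavors of the pair, with $k$ a quark or antiquark.
$F_{i'}$ is $F$ with $C_i\to C_{i'}$, and
\begin{equation}\label{eq:Phi}
\Phi_i=\frac{\eps y}{y-1}\,e^{-4\Delta_ia_sL/\eps}
=[\Phi_i]_{\rm pole}+\frac1L\,\mathcal B(4\Delta_ia_sL^2)+\mathcal O(\eps)\,,
\qquad\mathcal B(X)=\sum_{n\ge0}\frac{b_n\,X^n}{(n!)^2}\,.
\end{equation}
The $b_n=1,-\frac12,\frac16,\dots$ are the Bernoulli numbers.

Next we compute the term linear in $y$. The two-particle phase space gives
\begin{equation}
W^{\rm bare}\big|_{j=1}\simeq\frac{a_s\,w}{g_s^2}\int_0^1dz\,[z(1-z)]^{-\eps}\,
\big\langle|\M_H|^2\big\rangle\,.
\end{equation}
Only the $1/z$ term has a pole at $z=0$, and
$\int_0^1dz\,z^{-1}v\,f(v)=-\eps^{-1}\int_0^1dv\,f(v)$. The endpoint $z=1$ is
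included by summing over which parton is soft. For identical partons, the two
endpoints cancel the symmetry factor. With (\ref{eq:MH2}), each pair $(c,k)$
contributes
\begin{equation}\label{eq:y1}
-\frac{a_s\,y}{\eps}\,e^{-2AC_\Sigma}\sum_{i,j,R}\kappa_R^{ij}\int_0^1dv\,
e^{A[(\Delta_i+\Delta_j)(1-v)^2-2\delta_Rv^2]}
\end{equation}
to $\nu\widetilde W^{\rm bare}_{\rm NLP}$.

Equations (\ref{eq:mf}) and (\ref{eq:y1}) determine the cross section uniquely.
By (R), the bare result at order $a_s^n$ is a polynomial in $y$ of degree at most
$2n$ which vanishes at $y=0$. It has no part of weight $2n$. At the first order
where such a part appeared, it would have to be finite, and its polynomial would
have $2n$ further zeros at $y=1$. Now take two solutions of weight $2n-1$, and let
$a_s^nP(y)/\eps^{2n-1}$ be their first difference. Finiteness gives $P$ a zero of
order $2n-1$ at $y=1$, and (\ref{eq:y1}) gives it a double zero at $y=0$. These
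are $2n+1$ zeros, so $P=0$.

It is therefore enough to exhibit one solution. Define
\begin{equation}
\mathcal J(\Delta,\delta)=\frac{a_s\,y}{\eps}\int_1^ydv\,
e^{A[\Delta(1-v)^2-2\delta(v-y)^2]}\,.
\end{equation}
The solution is
\begin{align}\label{eq:bare}
\nu\widetilde W^{\rm bare}_{\rm NLP}\simeq{}&
E\,\bigg\{-\frac{4a_sy^2}{\eps}\,(C_1D_1+C_2D_2)B+\sum_R\kappa_R^g\,\mathcal J(0,\delta_R)\bigg\}
\nonumber\\
&+\sum_{(c,k)}E\,\bigg\{\sum_i\frac{\kappa_i}{4\Delta_i}\,\frac{\eps y}{y-1}
\Big[e^{2\Delta_iA(1-y^2)}-e^{2\Delta_iA(1-y)^2}\Big]
\nonumber\\
&\hspace{2.6cm}+\sum_{i,j,R}\kappa_R^{ij}\,\mathcal J(\Delta_i+\Delta_j,\delta_R)\bigg\}\,.
\end{align}
In each term, $E$ contains the Casimir of the relevant parton $c$. We verify the
three conditions.
\begin{enumerate}
\item The square bracket vanishes at $y=0$ and $y=1$. Each order of
(\ref{eq:bare}) is thus a polynomial of the allowed degree, and the terms without
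$\mathcal J$ are divisible by $y^2$.
\item The term linear in $y$ comes from $\mathcal J$ alone and equals
(\ref{eq:y1}).
\item The subtracted cross section is finite. With $v=e^{\eps l}$, the function
$\mathcal J$ tends to $a_s\int_0^Ldl\,e^{a_s[\Delta l^2-2\delta(L-l)^2]}$. The
derivative terms of (\ref{eq:bare}) and (\ref{eq:mf}) combine to
$(y^2-1)/\eps\to2L$. After division by $\Gamma_1\Gamma_2$, the first exponential
in the square bracket gives $\Phi_iF_{i'}$, whose poles are removed by
(\ref{eq:mf}). The second exponential is finite.
\end{enumerate}

We now let $\eps\to0$ and use (\ref{eq:kg}), (\ref{eq:kgR}) and
$c_{12}+c_{i3}=2C_i$. For the leading logarithms, the inverse Laplace transform
removes the factor $1/\nu$ and replaces $L$ by
\begin{equation}
L=\ln\frac{Q^2}{m_X^2}\,.
\end{equation}
The $\overline{\rm MS}$ cross section in the channel $ab$ is
\begin{equation}\label{eq:main}
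W_{\rm NLP}\simeq G+\sum_{(c,k)}S_{ck}\,.
\end{equation}
The soft-gluon term is present if the channel has a Born term. It reads
\begin{align}\label{eq:G}
G&=a_s\,e^{\Lambda a_sL^2}\bigg\{L\,\mathcal DB
+4\,D_{12}B\,\sum_R\rho_R\int_0^Ldl\,\Big(e^{-2\delta_Ra_sl^2}-1\Big)\bigg\}\,,\\
\mathcal D&=-4\,(C_1D_1+C_2D_2)+2\,(C_1+C_2-C_3)\,(\partial_t+\partial_u)\,.\nonumber
\end{align}
The soft-quark terms are
\begin{align}\label{eq:S}
S_{ck}=e^{\Lambda a_sL^2}\bigg\{&\sum_{i=1,2}\frac{\kappa_i}{4\Delta_iL}
\Big[e^{-4\Delta_ia_sL^2}\,\mathcal B(4\Delta_ia_sL^2)-e^{2\Delta_ia_sL^2}\Big]
\nonumber\\
&+a_s\sum_{i,j=1,2}\sum_R\kappa_R^{ij}\int_0^Ldl\,
e^{a_s[(\Delta_i+\Delta_j)\,l^2-2\delta_R(L-l)^2]}\bigg\}\,.
\end{align}
All coefficients are given by (\ref{eq:D}), (\ref{eq:ki}), (\ref{eq:Lambda}) and
the two tables. The integrals are error functions of real or imaginary argument.
With only two directions, their exponents would be at most linear in $l$.

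\section{Fixed-order expansion and checks\label{sec:checks}}

Write $W_{\rm NLP}\simeq\sum_na_s^nL^{2n-1}\,W^{(n)}$. With the sum rule
(\ref{eq:sumrule}), the first two coefficients are
\begin{align}
W^{(1)}={}&\mathcal DB+\sum_{(c,k)}\Big(-\kappa_1-\kappa_2+2I\sum_R\eta_R\Big)\,,
\label{eq:NLO}\\
W^{(2)}={}&\Lambda\,\mathcal DB-\frac43\,C_A\,(C_1+C_2-C_3)\,D_{12}B\nonumber\\
&+\sum_{(c,k)}\sum_i\kappa_i\Big(-\Lambda+\frac{13}3\,\Delta_i-\frac23\sum_R\omega_R\delta_R\Big)
\nonumber\\
&+\sum_{(c,k)}2I\sum_R\eta_R\Big(\Lambda+\frac{\Delta_1+\Delta_2-2\delta_R}{3}\Big)\,.
\label{eq:NNLO}
\end{align}
The second term of (\ref{eq:NNLO}) would be missed if the one-loop gluon
correction were multiplied by the LP Sudakov factor. For $q\qb\to Vg$, where
$B\propto(t^2+u^2+2M^2s)/(tu)$, it is proportional to $sM^2(s+M^2)/(tu)^2$. In the
channels $qg\to Vq$ and $gg\to Hg$ it equals $-12\,D_{12}B$ and is of leading
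order in $N_c$.

As an example of channels that are absent at leading power, take $Z$ or Higgs
production from quarks of different flavors. Then
\begin{align}
W_{qq'}&\simeq-a_sL\,(\kappa_1+\kappa_2)
\Big[1+\frac{47}{3}\,a_sL^2+\frac{15233}{135}\,a_s^2L^4+\dots\Big]\,,\nonumber\\
W_{q\qb'}&\simeq-a_sL\,(\kappa_1+\kappa_2)
\Big[1+\frac{131}{9}\,a_sL^2+\frac{14053}{135}\,a_s^2L^4+\dots\Big]\,.
\end{align}
The two channels have the same Casimirs on every leg. They differ from NNLO on
because the pair is in $\bar3\oplus6$ in one case and in $1\oplus8$ in the other.

We have made four analytic checks.

First, the one-loop next-to-soft gluon theorem of \cite{CES} tests (\ref{eq:amp})
with three directions. Its collinear and flavor-changing terms have at most
simple poles. The double pole in eq.~(4.2) of that paper becomes, in our limit,
\begin{equation}
2A\,if^{abe}\Big[v^2\,\bT_1^a\bT_2^b\,(S_1-S_2)
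+vw\sum_{i=1,2}\bT_i^a\bT_3^b\,(S_i-S_3)\Big]\,.
\end{equation}
Using $[(\bT_1+\bT_2)^2,\bT_1^e]=2if^{abe}\,\bT_1^a\bT_2^b$, this equals
$A\,(-\delta_Rv^2+2\,\bT_3\cdot\bT_k\,vw)$ acting on the tree operator
$-\sum_i\bT_i^eS_i$, as (\ref{eq:amp}) requires. The amplitude behind the first
line of (\ref{eq:NNLO}) is thus confirmed by an independent calculation.

Second, removing one beam gives deep-inelastic scattering, with $C_2=0$,
$C_3=C_{1'}$ and $\delta_R=\Delta_1$. The $v^2$ terms in (\ref{eq:amp}) cancel,
and the one-loop term agrees with eq.~(2.18) of \cite{Beneke}.

Third, in the same limit (\ref{eq:S}) reduces to
\begin{equation}
\frac{\kappa_1}{4\Delta_1L}\Big[e^{2C_3a_sL^2}\,\mathcal B(4\Delta_1a_sL^2)-e^{2C_1a_sL^2}\Big]\,,
\end{equation}
which is the all-order coefficient function of \cite{Vogt}. The first line of
(\ref{eq:S}) with $C_3=0$ reproduces the quark-gluon channel of the Drell-Yan
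process \cite{LAV,BVW}.

Fourth, the derivative terms can be tested with an exact matrix element. Consider
the abelian part of $q\qb\to\gamma gg$, for which $C_3=0$ and $B=t/u+u/t$ up to
normalization. Setting $M=0$ is harmless here because there are no quarks in the
final state. Including the symmetry factor and taking partial fractions, the
squared amplitude can be replaced under the integral by
\begin{equation}
\frac{2g_s^2C_F\,\hat s}{Q_1Q_2}\bigg[\frac{t^2+u^2}{Q_1Q_2}
\Big(\frac1{z_1z_2}+\frac1{z_1(1-z_2)}\Big)
+\frac{Q_1^2(1-z_1)^2+Q_2^2(1-z_2)^2}{tu\,z_1z_2}\bigg]\,.
\end{equation}
For small $\chi$, the angular averages of $1/(z_1z_2)$, $1/[z_1(1-z_2)]$ and
$1/z_i$ have the poles $-2\chi^{-1-\eps}/\eps$, $-2/\eps$ and $-1/\eps$. At order
$x^0$ the poles proportional to $x^{-\eps}$ cancel. What remains is
\begin{equation}
-\frac{4C_Fa_s}{\eps}\,x^{-2\eps}\,(B-2)\,\frac{t+u}{tu}\,.
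\end{equation}
This agrees with (\ref{eq:bare}), since here $D_{12}B=0$ and
$(D_1+D_2)B=(B-2)(t+u)/(tu)$.

Reference \cite{PS} identifies the coefficient of the NLO logarithm with that of
the collinear pole. For our $W$, this would give the first term of $\mathcal D$
and the terms $-\kappa_i$ in (\ref{eq:NLO}). The other terms come from angular
integrals that involve both beams, and the last example shows that the second
term of $\mathcal D$ is needed.

\section{Conclusion}

We have extended the threshold expansion for $W$, $Z$ and Higgs bosons at large
transverse momentum to the leading logarithms of the first power correction.
Equations (\ref{eq:main})--(\ref{eq:S}) cover soft gluons and soft quarks in all
partonic channels. They rest on the usual assumptions of the method of regions.
In channels with a Born term, the orders beyond N$^4$LO also require condition
(Z) on the soft anomalous dimension.

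The resummed cross section contains a separate Sudakov factor for each color
representation of a collinear pair in the recoiling jet. The simple
exponentiation found for gluon emission with two directions therefore fails at
NNLO. The factors follow from the amplitude formula (\ref{eq:amp}), whose
two-direction limit is the soft-quark exponentiation of \cite{SQS,Beneke}.

We have not evaluated the result numerically or compared it with a full NNLO
calculation. Equation (\ref{eq:NNLO}) is a prediction that the existing NNLO
codes can test. Subleading logarithms at this power are not determined by our
argument, and they may be needed for an accurate description of LHC spectra.

\appendix
\numberwithin{equation}{section}

\section{Collinear counterterms\label{app:ct}}

Since the flux factor has been removed from $W$, mass factorization for the first
beam reads
\begin{equation}\label{eq:conv}
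W^{\rm bare}_{ab}=\sum_{a'}\int\frac{d\xi}{\xi}\,\Gamma_{a'a}(\xi)\,
W_{a'b}\big(m_X^2-(1-\xi)Q_1,\ t+(1-\xi)(M^2-t),\ u\big)\,.
\end{equation}
The second beam is treated in the same way. At maximal weight,
$-\eps\,a_s\partial_{a_s}\Gamma=P\otimes\Gamma$. We use two published properties
of the splitting functions. The diagonal ones are $4a_sC_a\,\xi/(1-\xi)_+$ at one
loop, up to $\delta(1-\xi)$ and terms that vanish at $\xi=1$. At higher orders
the terms $(1-\xi)^{-1}$ carry no logarithm and the terms $(1-\xi)^0$ at most one
\cite{DMS}, so they have lower weight. The off-diagonal ones have the moments
\cite{Vogt,Beneke,BVW}
\begin{equation}\label{eq:Poff}
P_{a'a}(N)\simeq\frac{a_s\,p_{a'a}}{N}\,\mathcal B\big(4\Delta_1a_s\ln^2N\big)\,.
\end{equation}

In the diagonal term, the factor $\xi$ in the splitting function cancels the
$1/\xi$ in (\ref{eq:conv}). The Laplace transform in $\tau=(1-\xi)Q_1$ then gives
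$\Gamma_1=e^{4C_1a_sL/\eps}$. A power correction $\tau$ or $m_X^2$ acts as
$-\partial_\nu$ and lowers the weight from $2n$ to $2n-1$. A correction that also
differentiates a logarithm, or that involves two momentum losses, lowers it
further and can be dropped. This applies to the $m_X^2$ dependence of $Q_1$ and to
the difference between multiplicative and additive convolutions. Only the shift of
$t$ remains. It gives $\tau D_1$, and
$-\partial_\nu\ln\Gamma_1=-4C_1a_s/(\eps\nu)$. This is the second term of
(\ref{eq:mf}).

The off-diagonal term is already power suppressed. We can neglect all shifts and
set $N=-u\nu$. The ratio $Y=\Gamma_{a'a}/\Gamma_1$ vanishes at $a_s=0$ and obeys
\begin{equation}\label{eq:Y}
-\eps\,a_s\partial_{a_s}Y=4\Delta_1a_sL\,Y+P_{a'a}\,.
\end{equation}
The expansion $\eps y/(y-1)=L^{-1}\sum_nb_n(-\eps L)^n/n!$ gives the finite term
in (\ref{eq:Phi}). The function $\Phi_1$ solves the homogeneous equation. Keeping
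the non-positive powers of $\eps$ in that equation, we find
\begin{equation}
-\eps\,a_s\partial_{a_s}[\Phi_1]_{\rm pole}
=4\Delta_1a_sL\,[\Phi_1]_{\rm pole}+4\Delta_1a_s\,\mathcal B(4\Delta_1a_sL^2)\,.
\end{equation}
Comparison with (\ref{eq:Poff}) and (\ref{eq:Y}) gives
$Y=p_{a'a}[\Phi_1]_{\rm pole}/(4\Delta_1N)$. Multiplying by the leading-power
cross section $B_{a'b}F_{1'}$ yields the last term of (\ref{eq:mf}).

\section{Color weights\label{app:color}}

The identity $\bT_1^e\,(\bT_1\cdot\bT_2)\,\bT_1^e=(C_1-C_A/2)\,\bT_1\cdot\bT_2$
implies
\begin{equation}\label{eq:sumrule}
\sum_R\rho_R=C_1\,,\qquad\sum_R\rho_R\,\delta_R=\frac{C_A}{2}\,(C_1+C_2-C_3)\,.
\end{equation}
The first sum includes the representations with $\delta_R=0$. For $q\qb$, the
second relation fixes $\rho_1$. For $qg$, the triplet has
$\rho_3=(\bT_1\cdot\bT_3)^2/C_F=\frac1{48}$, and the two relations fix the other
weights. For $gg$, the part antisymmetric in the beams is a pure octet by the
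Jacobi identity, so the decuplets do not occur. Contracting the two beam indices
gives $\rho_1=\frac38$, and the second relation gives $\rho_{27}$.

For $q\to g$, the color structure is that of one-gluon exchange. Hence
$\omega_R\propto\dim(R)\,(C_R-C_1-C_2)^2$, normalized to $\sum_R\omega_R=1$. On
the representations $(3,\bar6,15)$ of a quark and a gluon, the eigenvalues are
\begin{equation}
[\bt^c,\bt^b]:\ \ \big(\tfrac32,\tfrac12,-\tfrac12\big)\,,\qquad\qquad
\bt^b\bt^c:\ \ \big(-\tfrac16,-\tfrac12,\tfrac12\big)\,.
\end{equation}
The squares of the second set, multiplied by $\dim(R)$, give the weights for
$g\to\qb$. For two incoming gluons, the structure is
\begin{equation}
\bt^a\bt^b=\tfrac16\,\delta^{ab}+\tfrac12\,d^{abe}\,\bt^e+\tfrac i2\,f^{abe}\,\bt^e\,.
\end{equation}
Its three terms have squared norms $\frac23$, $\frac53$ and $3$. The singlet, the
symmetric octet and the antisymmetric octet therefore have weights $\frac18$,
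$\frac5{16}$ and $\frac9{16}$.

\end{document}
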